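\documentclass[leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pr}[1]{\textup{(\ref{#1})}}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tK}{\widetilde K}
\newcommand{\bC}{\overline C}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Proj}{Proj}

\title{The valuations of common zeros along a non-proper tropical intersection}
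\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ Laurent polynomials or convergent power series in $n$ variables over a non-Archimedean field, and a connected component $C$ of the intersection of their tropical hypersurfaces. Rabinoff computed the number of common zeros lying over $C$. We study where in $C$ they lie. First we show that the zeros satisfy a Jensen inequality with respect to the stable intersection, for every function that is convex along $C$. Then we prove a converse. If the value group is $\Q$ and the hypersurfaces share the vertices of $C$, every measure satisfying these inequalities is a limit of normalized distributions of zeros, for systems whose tropical hypersurfaces are multiples of the given ones. The same holds for two plane curves, one of them smooth and the other having a vertex. Without any hypothesis the converse is false in every dimension $n\geq3$.
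\end{abstract}

\maketitle

\section{Introduction}

\begin{para}\label{p:first}
In one variable, the valuations of the coefficients of a power series determine the valuations of its zeros. For a system $f_1=\dots=f_n=0$ in $n$ variables, the valuation vectors of the zeros lie in the intersection of the tropical hypersurfaces $H_i=\Trop(f_i)$. Fix a connected component $C$ of this intersection. Its compactification $\bC$ carries two measures: the tropicalization $D$ of the isolated common zeros, counted with multiplicity, and the stable tropical intersection $E$.

The two main theorems of Rabinoff \cite{Rab} compare them. For power series, $D=E$ when $C$ is a point \cite[Theorem~11.7]{Rab}. For Laurent polynomials and arbitrary $C$, the two measures have the same mass if there are finitely many zeros over $\bC$ \cite[Theorem~12.11]{Rab}. These theorems leave open how $D$ is distributed when $C$ is not a point. We prove three results about this.
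\begin{enumerate}
\item[(i)] \textbf{Jensen inequalities for the zeros.} Call a bounded function on $C$ \emph{$C$-convex} if it is subharmonic on every germ of a tropical curve in $C$; see \pr{d:convex}. Write $\varphi_*$ and $\varphi^*$ for the lower and upper limits of $\varphi$ on $\bC$. If there are finitely many zeros over $\bC$, then \pr{t:jensen}
\begin{equation}\tag{J}\label{J}
\int\varphi_*\,dD\ \leq\ \int\varphi^*\,dE\qquad\text{for every $C$-convex }\varphi .
\end{equation}
This holds for Laurent polynomials, and for power series when $C$ is compact. The constants $\varphi=\pm1$ give back both of Rabinoff's theorems.
\item[(ii)] \textbf{There are no other asymptotic constraints.} Let the value group be $\Q$. Suppose that every vertex of $C$ is a vertex of each $H_i$, or that $n=2$, $H_1$ is smooth and $H_2$ has a vertex. Then \emph{every} positive measure satisfying \eqref{J} is a limit of measures $N^{-n}D$ coming from systems with tropical hypersurfaces $NH_1,\dots,NH_n$ \pr{t:converse}.
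\item[(iii)] \textbf{Some hypothesis is needed.} For $n\geq3$ there are tropical hypersurfaces and a measure satisfying \eqref{J} which is not such a limit \pr{t:counter}.
\end{enumerate}
\end{para}

\begin{para}
Let us look at (i) more closely when $C$ is bounded. Every convex function on $\R^n$ is then $C$-convex. Hence $D$ and $E$ have the same barycenter, and the list of valuations of any monomial at the zeros over $C$ is majorized by the corresponding list for $E$. If $C$ is a polytope, \eqref{J} is the classical convex order. For other $C$ there are many more test functions.

The proof uses Rabinoff's family of translates by a parameter $\tau$. We follow the zeros all the way into the residue disc of $\tau=1$. The sum of $\varphi$ over the zeros turns out to be a bounded convex function of $\val(\tau-1)>0$, and so it decreases.
\end{para}

\begin{para}
Most of the paper is devoted to (ii). By duality, a measure satisfying \eqref{J} is approximately the initial distribution of a random walk which runs on balanced trees in $C$ and stops at $E$. We realize the trees by rational curves. We then find a complete intersection $f_1=\dots=f_{n-1}=0$ of large degree which contains a perturbation of each tree, with the leaves attached to the points that carry nearly all of the intersection with $H_n$. The last equation is obtained by interpolation on this curve.

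The converse is only asymptotic. We do not determine the set of limits in the cases outside (ii). In particular we do not know whether the converse holds for every pair of plane curves.
\end{para}

\begin{para}
The contents are as follows. In \S\ref{s:convex} we define $C$-convex functions, and in \S\ref{s:jensen} we prove (i). The trees are introduced in \S\ref{s:trees}. The interpolation result of \S\ref{s:interp} is used twice: in \S\ref{s:thread} to construct the first $n-1$ equations, and in \S\ref{s:converse} to construct the last one and prove (ii). The counterexample (iii) is in \S\ref{s:counter}.
\end{para}

\begin{para}[Non-proper intersections in the literature]
Osserman and Payne \cite{OP} lift proper tropical intersections of arbitrary subvarieties. Osserman and Rabinoff \cite{OR} extend the equality of masses to any codimension. He \cite{He} removes the finiteness hypothesis and proves a rational equivalence of tropical cycles.

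The position of the zeros has been studied mainly in the plane. For $H_1$ smooth, Morrison \cite{Mor} showed that $D-E$ is the divisor of a tropical rational function supported in $H_1\cap H_2$, and he conjectured the converse. This fails by \cite[Lemma~3.15]{BL} and \cite[Theorem~5.2]{LS}. Kalinin \cite{Kal} showed that the rational function has a definite sign. He calls this \emph{subordination}, and he also considers it for the divisor cut by a hypersurface on a variety of higher dimension. For plane curves with $H_1$ smooth, (i) is the dual form of his condition. In that case the new part is (ii), which says that the corrected form of Morrison's conjecture is true asymptotically. Exact realizations are known for certain self-intersections in genus at most one \cite{LS}, and for certain segments and rays \cite{Suk}. We know of no earlier converse for $n\geq3$. Majorization inequalities of a similar kind hold for eigenvalues \cite{ABG}.

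Several of our tools are borrowed. The argument in \S\ref{s:trees} follows the usual duality between subharmonic functions and Jensen measures. In \S\ref{s:interp} we use Zhang's approximation of semipositive metrics by sections \cite{Zha}, and a special case of metric extension \cite{CM}, proved on the affine cone as in Fang's work \cite{Fan}. The iteration in \S\ref{s:thread} is that of Tougeron's implicit function theorem.
\end{para}

\begin{para}[Notation]
The field $K$ is algebraically closed and complete for a nontrivial valuation $\val$. Its valuation ring is $K^\circ$, its residue field is $\tK$, and $|\cdot|=e^{-\val}$. We put $T=\G_m^n$ and $\trop(x)=(\val x_1,\dots,\val x_n)$. Analytic spaces are Berkovich spaces. We use skeleta, the slope formula and potential theory on curves as in \cite{BPR,Thu}. Numbered references to \cite{Rab} follow the arXiv version.
\end{para}

\section{Convex functions on a tropical intersection}\label{s:convex}

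\begin{para}\label{p:setup}
In this section we fix the tropical data and define the test functions. The tropical polynomial of $f=\sum a_ux^u$ is $\psi_f(v)=\min_u(\val a_u+\langle u,v\rangle)$. Fix tropical polynomials $\psi_1,\dots,\psi_n$ and let $H_i$ be the corner locus of $\psi_i$. Let $P_{i,v}$ be the convex hull of the slopes of $\psi_i$ at $v$. Thus $v$ is a vertex of $H_i$ exactly when $\dim P_{i,v}=n$.

As in \cite[\S12]{Rab}, we assume that the common refinement $\Sigma$ of the normal fans of the Newton polytopes is pointed. Let $C$ be a connected component of $\bigcap H_i$. Its cells are intersections of cells of the $H_i$, and they are pointed polyhedra. Let $A$ be the set of vertices of $C$. The stable intersection on $C$ is
\[ E=\sum_{a\in A}\MV(P_{1,a},\dots,P_{n,a})\,\delta_a . \]
Let $\bC$ be the closure of $C$ in the tropicalization of the toric variety $X(\Sigma)$. It is compact, and different components have disjoint closures \cite[\S3]{OR}.

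Given $f=(f_1,\dots,f_n)$ with $\psi_{f_i}=\psi_i$, let $Y_i$ be the closure of $\{f_i=0\}$ in $X(\Sigma)$, and put
\[ D=D(f)=\sum_\xi \dim_K(\mathcal O_{Y_1\cap\dots\cap Y_n,\xi})\,\delta_{\trop\xi}. \]
The sum is over the isolated points $\xi$ of $\bigcap Y_i$ with $\trop\xi\in\bC$. If $C$ is bounded, every point over $C$ is isolated \cite[Corollary~6.13]{OR}.
\end{para}

\begin{defn}\label{d:convex}
A \emph{star} at $q\in C$ is a list of vectors $u_1,\dots,u_r\in\Q^n$ with sum zero, such that $q+tu_k\in C$ for all small $t\geq0$. A bounded function $\varphi:C\to\R$ is \emph{$C$-convex} if for every star there is $t_0>0$ such that each function $t\mapsto\varphi(q+tu_k)$ is convex on $[0,t_0]$ and
\[ \sum_{k=1}^r\varphi(q+tu_k)\geq r\varphi(q)\qquad(0\leq t\leq t_0). \]
For $x\in\bC$ we let $\varphi_*(x)$ and $\varphi^*(x)$ be the lower and upper limits of $\varphi(x')$ as $x'\to x$ in $C$, with $x'=x$ allowed.
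\end{defn}

Convexity gives $\lim_{t\to0^+}\varphi(q+tu_k)\leq\varphi(q)$ for each $k$, and the displayed inequality forces equality. So $\varphi$ is continuous along a star, and its outgoing derivatives are finite and have nonnegative sum. The stars $(u,-u)$ show that $\varphi$ is convex on every open segment of rational slope in $C$.

\begin{eg}\label{e:convex}
Suppose $C$ is bounded. A function which is locally convex on a neighborhood of $C$ is $C$-convex. A $C$-convex function need not be continuous, however. If $C$ has the shape of the letter T, no star at the junction contains the stem.

If $C$ is a polytope, a $C$-convex function $\varphi$ is bounded and convex on the relative interior. This restriction extends to a continuous convex function on $C$, which lies between $\varphi_*$ and $\varphi^*$. So it suffices to test \eqref{J} on continuous convex functions.
\end{eg}

\section{Jensen inequalities for common zeros}\label{s:jensen}

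\begin{thm}\label{t:jensen}
Let $\varphi$ be a $C$-convex function. The inequality \eqref{J} holds in each of the following cases.
\begin{enumerate}
\item[(i)] The $f_i$ are Laurent polynomials and $\varphi\geq0$.
\item[(ii)] The $f_i$ are Laurent polynomials and $\bigcap Y_i$ has finitely many points over $\bC$.
\item[(iii)] The $f_i$ are analytic functions on a polyhedral subdomain $U_P$ in the sense of \cite[\S6]{Rab}, and $C$ is a compact component of $\bigcap\Trop(f_i)$ in the interior of $P$.
\end{enumerate}
\end{thm}

In (iii) each $f_i$ has a tropical polynomial on $P$ \cite[Lemma~8.2]{Rab}, so $E$ is defined as before.

\begin{proof}
We treat (i) and (ii) together.

\textbf{Step 1: a curve.} Choose $v_1,\dots,v_n\in\Z^n$ such that $\bigcap(H_i+\sigma v_i)$ is finite for all small $\sigma\neq0$. Let $\mathcal W\subset X(\Sigma)\times\G_m$ be the family whose fiber over $\tau$ is $\bigcap\tau^{v_i}Y_i$. When $\val\tau$ is small and nonzero, this fiber is finite and contained in $T$ \cite[\S12]{Rab}. So the same is true of the generic fiber. Let $W$ be its schematic closure, and use $t=\tau-1$ as the parameter.

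The variety $X(\Sigma)$ is Cohen--Macaulay, so $\mathcal W$ is flat over $\G_m$ at each isolated point of $\bigcap Y_i$. It coincides with $W$ near such a point. Hence the restriction $D'$ of $\trop_*[W_{t=0}]$ to $\bC$ satisfies $D'\geq D$, with equality in case (ii). It is enough to prove \eqref{J} for $D'$.

\textbf{Step 2: slices.} Normalize and complete the components of $W$, and puncture them at the zeros and poles of $x_1,\dots,x_n,t$. Let $\mathcal G$ be a skeleton of the result, each component being counted with its multiplicity in $W$. The maps $\pi=\trop$ and $s=\val t$ have integer slopes on $\mathcal G$, and at each vertex their outgoing slopes sum to zero. If $\sigma$ is not the value of $s$ at a vertex, put
\[ D_\sigma=\sum_{z\in\mathcal G,\ s(z)=\sigma}|s'(z)|\,\delta_{\pi(z)} . \]
This is the tropicalization of $[W_t]$ for any $t$ of valuation $\sigma$. Since $s$ is balanced at each vertex, $\sigma\mapsto D_\sigma$ extends continuously to all of $\R$.

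If $\val t=\sigma<0$, then $\val\tau=\sigma$. For small such $\sigma$, the measure $D_\sigma$ is therefore the tropical intersection of the $H_i+\sigma v_i$, with mixed volumes as multiplicities \cite[Theorem~11.5]{Rab}. So $D_0$ is the stable intersection. If $\val t>0$, then $\val\tau=0$, so $\pi$ maps $\{s>0\}$ into $\bigcap H_i$. Finally, $D_\sigma\to\trop_*[W_{t=0}]$ as $\sigma\to\infty$. Thus $D_\sigma|_C$ tends to $E$ as $\sigma\to0^+$ and to $D'$ as $\sigma\to\infty$.

\textbf{Step 3: convexity.} Put $\Theta(\sigma)=\int_C\varphi\,dD_\sigma$ for $\sigma>0$. At a vertex of $\mathcal G$ over $C$ with $s>0$, the outgoing slopes of $\pi$ form a star. So $\Theta$ is continuous, and it is convex between consecutive values of $s$ at vertices.

At such a value $\sigma$, the jump of $\Theta'$ is the sum of the outgoing derivatives of $\varphi\circ\pi$, taken at the vertices of height $\sigma$ over $C$, along the edges on which $s$ is not constant. The sum over all edges at these vertices is nonnegative. A bounded edge on which $s$ is constant contributes two derivatives with sum $\leq0$, by convexity. An unbounded one contributes a derivative $\leq0$, because $\varphi$ is also bounded. So the jump is nonnegative.

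Thus $\Theta$ is convex and bounded on $(0,\infty)$, hence nonincreasing. We conclude that
\[ \int\varphi_*\,dD'\leq\lim_{\sigma\to\infty}\Theta(\sigma)\leq\lim_{\sigma\to0^+}\Theta(\sigma)\leq\int\varphi^*\,dE . \]

In case (iii) the zeros over $C$ are finite in number by \cite[Proposition~9.6]{Rab}. We use the approximation from the proof of \cite[Theorem~11.7]{Rab}, which rests on Lemmas~8.2 and~11.10 and Theorem~10.2 there. It gives Laurent polynomials with the same tropical polynomials on $P$, and with the same number of zeros over each of finitely many prescribed polytopes in $C$. Prescribe the cells of $C$ and the points in the support of $D$. Then $D$ and $E$ are unchanged, and (ii) applies.
\end{proof}

\begin{rem}
Let $X_1,\dots,X_m\subset T$ be pure-dimensional subschemes of complementary codimension, and let $C$ be a bounded component of $\bigcap\Trop(X_j)$. The same proof gives \eqref{J} for the cycle $X_1\cdots X_m$ over $C$, which refines \cite[Corollary~6.13]{OR}. One takes for $W$ the closure of the intersection cycle of the $\tau^{v_j}X_j$ over the generic $\tau$. Conservation of number replaces flatness in Step~1, and the lifting theorem of \cite{OP} is used in Step~2.
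\end{rem}

\section{Harmonic trees}\label{s:trees}

\begin{para}
From now on $\val(K^\times)=\Q$ and $n\geq2$. In this section we show that the measures satisfying \eqref{J} are generated by finite combinatorial objects.
\end{para}

\begin{defn}
A \emph{harmonic tree} in $C$ is a metric tree $G$ with finitely many edges, of rational or infinite length, together with a continuous map $\pi:G\to C$ which is affine on each edge with velocity in $\Q^n$. The velocity may be zero on a finite edge but not on an infinite one. The endpoints of $G$ at finite distance are its \emph{leaves}. We require that there be at least one leaf, that $\pi$ map the leaves to $A$, and that the outgoing velocities sum to zero at every other vertex.

A \emph{root} is a rational point $o\in G$ which is not a leaf. A bounded harmonic function on $G$ is determined by its values at the leaves. Evaluation at $o$ is then a probability measure on the leaves, the harmonic measure. We write $\omega(G,o)$ for its image on $A$.
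\end{defn}

Rescaling the metric of $G$ does not change $\omega(G,o)$. So we may assume that the velocities are integral whenever convenient.

\begin{prop}\label{p:trees}
Suppose $E(a)>0$ for all $a\in A$, and let $\mu$ be a positive measure on $\bC$ which satisfies \eqref{J} in place of $D$. Then $\mu$ is a weak limit of finite sums $\sum c_j\delta_{\pi(o_j)}$, where $c_j\in\Q_{>0}$ and the $(G_j,o_j)$ are rooted harmonic trees with
\begin{equation}\tag{$*$}\label{room}
\sum_jc_j\,\omega(G_j,o_j)(a)<E(a)\qquad\text{for all }a\in A.
\end{equation}
\end{prop}

\begin{proof}
It is enough to show that $(\mu,E)$ lies in the closed convex cone generated by the pairs $(\delta_{\pi(o)},\omega(G,o))$. Indeed, we can then multiply an approximation by $1-\epsilon$ and make its coefficients rational. If $(\mu,E)$ is not in this cone, the Hahn--Banach theorem gives a continuous function $\varphi_0$ on $\bC$ and a function $b$ on $A$ such that
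\[ \varphi_0(\pi(o))\leq\int b\,d\omega(G,o)\ \text{ for all }(G,o),\qquad\int\varphi_0\,d\mu>\int b\,dE . \]
For $x\in C\cap\Q^n$, let $\Phi(x)$ be the infimum of $\int b\,d\omega(G,o)$ over the rooted trees with $\pi(o)=x$.

Such trees exist. For $x\in A$ take a segment with velocity zero. Otherwise write $x=\sum\lambda_aa+r$, a rational convex combination of the vertices of the cell of $x$ plus a vector in its recession cone. Join $x$ to each $a$ by an edge of length $1/\lambda_a$, and add an infinite edge with velocity $r$ if $r\neq0$. The harmonic measure of this tree is $(\lambda_a)$. Hence $\Phi$ is bounded and $\Phi\geq\varphi_0$. Moreover $\limsup_{x\to a}\Phi(x)\leq b(a)$, because $\lambda_a\to1$ as $x\to a$.

Now take a star at a rational point $q$. Choose a rational $t_0$ such that each arm $\{q+tu_k:0<t\leq t_0\}$ lies in the relative interior of one cell. This star extends to a harmonic tree $G$, as follows. Put $p=q+t_0u_k$. If $p\in A$, then $u_k=0$ and we let the arm end in a leaf. Otherwise $p$ is in the relative interior of its cell, so $u_k$ is a positive rational combination of the vectors $a-p$, for the vertices $a$ of the cell, and of recession vectors. Attach the corresponding edges at $p$.

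Let $o$ be a rational point of the star, and let $S$ be a finite set of rational points of the star which separates $o$ from the ends of the arms. At each $z\in S$ attach, by its root, a tree which nearly attains $\Phi(\pi(z))$, after dividing its metric by a large integer $M$. The result is again a harmonic tree. Consider its harmonic function with boundary values $b$. By Kirchhoff's law at $z$, as $M\to\infty$ its value at $z$ tends to the value computed in the attached tree alone. Therefore $\Phi(\pi(o))$ is at most the average of $\Phi\circ\pi$ against the harmonic measure of $S$ seen from $o$. This gives the inequalities of \pr{d:convex} for rational $q$ and $t$.

In particular, $\Phi$ is convex and bounded on the rational points of the relative interior of each cell. So it extends continuously to each relative interior. A star at any point $q$ is also a star at the nearby rational points in the relative interior of the cell of $q$, with a uniform $t_0$. Passing to the limit shows that the extension is $C$-convex. It satisfies $\Phi_*\geq\varphi_0$ on $\bC$ and $\Phi^*\leq b$ on $A$. Then \eqref{J} gives $\int\varphi_0\,d\mu\leq\int b\,dE$, a contradiction.
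\end{proof}

\section{Interpolation with a prescribed tropical polynomial}\label{s:interp}

\begin{para}\label{p:toric}
In this section we construct polynomials which have a given tropicalization and vanish to high order at given points of a curve. Let $\psi$ be a tropical polynomial with an $n$-dimensional Newton polytope and corner locus $H$. Put
\[ R_m=\{f\in K[x^{\pm1}]:\psi_f\geq m\psi\},\qquad R=\bigoplus_{m\geq0}R_m . \]
We call $f\in R_m$ \emph{exact} if $\psi_f=m\psi$. After replacing $\psi$ by a multiple, we may assume that $R_1$ generates $R$ over $K^\circ$, and that the polytope of each vertex of $H$ contains a unimodular simplex.

The scheme $\Proj R$ is a projective toric scheme \cite{Gub}. Let $X\supset T$ be its generic fiber, $X_s$ its special fiber, $\red:X^\an\to X_s$ the reduction map, and $L=\mathcal O(1)$. The model metric on $L^m$ is $\|f\|=|f|\,e^{m\psi\circ\trop}$. For $f\in R_m$ we have $\|f\|\leq1$, with strict inequality exactly at the points whose reduction is a zero of the reduction of $f$.

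The orbits of $X_s$ correspond to the cells of the decomposition of $\R^n$ defined by $\psi$. The fixed points correspond to the components of $\R^n\setminus H$. So $f$ is exact if and only if its reduction vanishes at no fixed point. A vertex $a$ of $H$ gives an open orbit $T_a\cong\G_{m,\tK}^n$ with $\red^{-1}(T_a)=\trop^{-1}(a)$. We write $\inn_af$ for the reduction of $f$ on $T_a$.
\end{para}

\begin{para}
Let $Z$ be a smooth projective curve, possibly disconnected, with a morphism to $X$. A function on $Z^\an$ is \emph{piecewise linear} if it factors through the retraction to a finite subgraph, on which it has finitely many pieces, with rational slopes and breakpoints. The subgraph may end at $K$-points. The Laplacian $\Delta h$ is the sum of the outgoing slopes. It has mass $-c$ at a $K$-point where $h\to+\infty$ with slope $c$. For a section $f$ of $L^m$ we have
\[ \Delta(-\log\|f\|)=m\,c_1(L)-\dv f, \]
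where the mass of $c_1(L)$ at a type $2$ point is the degree of $L$ on its residue curve.

Let $B$ be an effective $\Q$-divisor on $Z$. Let $h\geq0$ be a piecewise linear function whose Laplacian on the $K$-points is $-B$. Put $V=\{h>0\}$ and $F=\partial V$. An \emph{end} of $V$ is a tangent direction at a point of $F$ which points into $V$.

Suppose that $\Delta h\leq c_1(L)-B$. Then $c_1(L)$ has positive mass at each $\eta\in F$, so $\red\eta$ is the generic point of a curve $\Lambda\subset X_s$. Each end at $\eta$ determines a point $\beta$ of the normalization of $\Lambda$. Several ends may give the same $\beta$.
\end{para}

\begin{prop}\label{p:interp}
Suppose that $Z\to X$ is birational onto its image, that every component of $Z^\an$ meets $F$, and that the following hold.
\begin{enumerate}
\item[(a)] $\Delta h\leq c_1(L)-B$.
\item[(b)] The set $\red(V)$ contains no fixed point and no point of $\red(F)$.
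\item[(c)] There are numbers $n_\beta$ such that the slope of $h$ along every end over $\beta$ is less than $n_\beta$, and $\sum_{\beta\text{ over }\Lambda}n_\beta<\deg L|_\Lambda$ for each $\Lambda$.
\end{enumerate}
Then for every $\epsilon>0$ there are $m\geq1$ and an exact $f\in R_m$ such that $\|f\|=1$ on $F$ and $\dv(f|_Z)\geq(1-\epsilon)mB$.
\end{prop}

The condition on fixed points holds as soon as $\trop$ maps the points of $V$ lying over $T$ into $H$.

\begin{proof}
\textbf{Step 1: the reduction.} We first find an exact $g\in R_d$ such that $\|g\|=1$ on $F$, $\|g\|<1$ on $V$, and $u=-\frac1d\log\|g\|$ has larger slope than $h$ along every end.

The set $V$ is a union of finitely many components of $Z^\an\setminus F$. So it reduces to a closed set in any semistable model whose vertices include $F$. Taking a model which maps to $\Proj R$, we see that $\red(V)$ is closed. By (b) there is a homogeneous element $g_0$ of $R\otimes\tK$ which vanishes on $\red(V)$ and at no fixed point.

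Let $\mathcal J$ be the ideal sheaf of the union of $\red(V)$ and the fixed points. Let $\mathcal D$ be the union of the curves $\Lambda$, and $\mathcal D'$ its normalization. By (b), $\mathcal J\mathcal O_{\mathcal D}$ contains $\mathcal O_{\mathcal D'}(-D_0)$ for some effective divisor $D_0$. Let $d$ be a large multiple of $\deg g_0$, and let $g_1$ be the power of $g_0$ of degree $d$. Each $\beta$ lies over $\red(V)$, so $g_1$ vanishes there to order at least $D_0(\beta)$.

By (c), the degree of $L^d(-D_0-\sum(\lceil dn_\beta\rceil+1)\beta)$ on each component of $\mathcal D'$ tends to infinity with $d$. By Riemann--Roch there is a section $g_2$ of $L^d(-D_0)$ such that $g_1-g_2$ has order exactly $\lceil dn_\beta\rceil$ at every $\beta$. By Serre vanishing, $g_2$ extends to a section of $\mathcal J\otimes L^d$ on $X_s$, and this section lies in $R_d\otimes\tK$. Any lift $g\in R_d$ of $g_1-g_2$ has the required properties.

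\textbf{Step 2: a section with the required zeros.} Let $\kappa>0$ be small and rational. The level set $\{u=\kappa\}$ consists of finitely many points $z_1,\dots,z_r$ in the interiors of edges of a skeleton, together with the discs attached to them. We have $h(z_i)<\kappa$. Indeed, either $z_i\notin V$, or $z_i$ lies on an end of $V$, where $h<u$. Also $u>\kappa$ on the support of $B$.

Give the $\Q$-line bundle $L-(1-\epsilon)B$ the metric $\|\cdot\|e^{(1-\epsilon)h}$. By (a) its curvature is at least $\epsilon c_1(L)$. So it comes from a nef $\Q$-line bundle on a semistable model, of positive degree on each connected component. An arbitrarily small vertical perturbation is ample, and a multiple of it is globally generated. A general section of this multiple, suitably scaled, is a section $\ell$ of some $L^m$ with
\[ \|\ell\|\leq1,\qquad\dv\ell\geq(1-\epsilon)mB,\qquad\|\ell\|(z_i)>e^{-m\kappa}\ \text{ for all }i. \]

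Let $\overline Z\subset X$ be the reduced image of $Z$. Replace $\ell$ by a high power of itself times a fixed element of $R$ which lies in the conductor of $Z\to\overline Z$ and vanishes on no component. At the cost of doubling $\epsilon$, we may then assume that $\ell$ is a section on $\overline Z$. We may also assume that $d$ divides $m$, and we replace $g$ by $g^{m/d}$. Moving $\kappa$ slightly, we arrange that $\ell$ has no zero on the level set. Put $\rho=e^{-m\kappa}$ and
\[ U_1=\{\|g\|\leq\rho\},\qquad U_2=\{\|g\|\geq\rho\}\qquad\text{in }\overline Z{}^\an . \]
Then $|g/\ell|\leq\theta$ on $U_1\cap U_2$, for some $\theta<1$.

\textbf{Step 3: gluing.} Fix $j$ with $H^1(\overline Z,L^{mj})=0$. By GAGA and the Mayer--Vietoris sequence, the difference map
\[ H^0(U_1,L^{mj})\oplus H^0(U_2,L^{mj})\longrightarrow H^0(U_1\cap U_2,L^{mj}) \]
is surjective. It is a map of Banach spaces, so it is open. Hence $g^{k+j}/\ell^k=\alpha_1-\alpha_2$, where $\alpha_i$ is a section on $U_i$ of norm $O(\theta^k)$. The sections $g^{k+j}-\ell^k\alpha_1$ on $U_1$ and $-\ell^k\alpha_2$ on $U_2$ agree on the overlap. They define a global section $r_k$ on $\overline Z$, whose supremum norm tends to $0$ as $k\to\infty$.

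Embed $X$ in projective space by a basis of $R_1$. The intersection of the affine cone over $\overline Z$ with the unit polydisc is a reduced affinoid. Its residue norm is therefore equivalent to its supremum norm \cite[Theorem~6.2.4/1]{BGR}. Taking homogeneous parts, we see that every section of large degree on $\overline Z$ extends to $X$, with its norm multiplied by at most a constant independent of the degree.

For large $k$, then, $r_k$ has an extension $\tilde r_k$ of norm less than $1$. The polynomial $f=g^{k+j}-\tilde r_k$ has the same reduction as $g^{k+j}$. So it is exact and has norm $1$ on $F$. On $U_1$ it equals $\ell^k\alpha_1$, so $\dv f\geq(1-2\epsilon)kmB$. Its degree is $(k+j)m$, and we are done because $k$ is large and $\epsilon$ is arbitrary.
\end{proof}

\section{Complete intersections containing a given tree}\label{s:thread}

\begin{para}
In this section we construct the first $n-1$ equations under the hypothesis
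\begin{equation}\tag{V}\label{V}
\text{every vertex of $C$ is a vertex of each of $H_1,\dots,H_n$.}
\end{equation}
We write $R^i$ and $L_i$ for the objects of \pr{p:toric} attached to $\psi_i$. For $a\in A$ the orbit $T_a$ is the same torus for all $i$.

Let $p$ be a Laurent polynomial with $\psi_p(a)=0$. Suppose that the exponents of $x^up$ lie in the interior of $mP_{i,a}$, and let $\val c=m\psi_i(a)-\langle u,a\rangle$. By concavity of $\psi_i$, the tropical polynomial of $cx^up$ equals $m\psi_i$ at $a$ and is strictly larger elsewhere. We say that such an element of $R^i_m$ is \emph{peaked at $a$}. Its reduction vanishes outside $T_a$. Every $p$ can be made peaked in this way once $m$ is large.
\end{para}

\begin{para}\label{p:Y}
Fix finitely many harmonic trees with integral velocities, and let $G$ be their disjoint union. At each leaf $\nu$ attach an infinite edge continuing the incoming velocity, if that is nonzero. Attach two more infinite edges with velocities $\pm u_\nu$, where $u_\nu=(Q_\nu,0,\dots,0,1)$. The $Q_\nu$ are distinct large integers, so no other edge is parallel to $u_\nu$. The extended trees are balanced at every vertex.

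Let $Y$ be a disjoint union of projective lines, one for each tree. Embed the extended trees isometrically in $Y^\an$, with the infinite edges ending at $K$-points. By the slope formula there is a tuple $y=(y_1,\dots,y_n)$ of rational functions, with zeros and poles only at those points, such that $\trop\circ y$ is $\pi$ composed with the retraction. Let $V\subset Y^\an$ be the union of the components of the complement of the leaves which meet $G$. It has one end at each leaf. Let $I$ be the ideal of the image of $y$ in $T$, and let $\inn_aY\subset T_a$ be the corresponding initial degeneration.

Let $\nu$ be a leaf over $a$, and let $\Lambda_\nu\subset T_a$ be the image of its residue curve. The weighted tropicalization of the cycle $y_*[Y]$ is the image of the extended trees, so the ray from $a$ in the direction $u_\nu$ has weight one. Thus $y$ is birational onto its image. The star of this tropicalization at $a$ is the weighted tropicalization of $\inn_aY$; see \cite{BPR} and \cite[Chapter~3]{MS}. Weight one therefore also implies that:
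\begin{itemize}
\item $\inn_aY$ is reduced at the generic point of $\Lambda_\nu$;
\item $\nu$ is the only point of $Y^\an$ which reduces to that generic point;
\item the residue curve of $\nu$ maps birationally to $\Lambda_\nu$.
\end{itemize}

The degree of $L_i$ on the closure of $\Lambda_\nu$ is at least the width of $P_{i,a}$ in the direction $u_\nu$. By \eqref{V} this tends to infinity with $Q_\nu$. On the other hand, the number
\[ b=\sum_{i<n}c_1(L_i)(V) \]
depends only on $G$. We fix the $Q_\nu$ so that all these degrees exceed $3b+1$.
\end{para}

\begin{prop}\label{p:thread}
There is $N_0$ such that, for arbitrarily large $N$, the following objects exist:
\begin{itemize}
\item exact polynomials $f_i\in R^i_N$ for $1\leq i<n$;
\item the smooth projective model $Z$ of a union of one-dimensional components of $\{f_1=\dots=f_{n-1}=0\}$;
\item a finite set $F\subset Z^\an$, and a finite morphism $y'$ from $V$ onto a union $\Omega$ of components of $Z^\an\setminus F$, with $\partial\Omega=F$ and $\Omega$ meeting every component of $Z^\an$.
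\end{itemize}
They have the following properties.
\begin{enumerate}
\item[(i)] $\trop\circ y'=\trop\circ y$. All but finitely many points of $V(K)$ map to smooth points of the scheme $\{f_1=\dots=f_{n-1}=0\}$.
\item[(ii)] Let $a\in A$ be the image of a leaf. The ends of $V$ over $a$ map to ends of $\Omega$ at points of $F$. All these points reduce to the generic point of one curve $Z_a\subset T_a$, and no point of $\Omega$ does.
\item[(iii)] The degree of $L_n$ on the closure of $Z_a$ is at least $(N-N_0)^{n-1}E(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
We will take $f_i=s_i^2+p_ie_i^{N-d}+q_i$, with $p_i\in I$ and $q_i\in I^2$. Write $\partial_k=x_k\,\partial/\partial x_k$; this operator preserves $R^i_m$. Throughout, $a$ runs over the images of the leaves.

\textbf{Step 1: the linear term.} At the generic point of $\Lambda_\nu$, the differentials of the initial forms of elements of $I$ span the conormal space, because $\inn_aY$ is reduced there. The function $x_n$ has a simple zero on the normalization of $\Lambda_\nu$, so $dx_n\neq0$ on $\Lambda_\nu$. Hence, for each $a$, there are $n-1$ elements of $I$ whose initial forms have a Jacobian determinant with respect to $\partial_1,\dots,\partial_{n-1}$ which is nonzero on every $\Lambda_\nu$ over $a$.

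Make these elements peaked at $a$ in a common degree $d$, and sum over $a$. We obtain $p_i\in I\cap R^i_d$ such that
\[ \fd_0=\det(\partial_kp_i)_{i,k<n}\circ y \]
has norm $1$ at every leaf.

Choose $e_i\in R^i_1$ with general reduction, so that $\|e_i\|=1$ on $G$. Then $e_i\circ y$ has $c_1(L_i)(V)$ zeros in $V$, and the product of the $e_i\circ y$ has $b$ zeros there.

\textbf{Step 2: the constant term.} Let $B_0$ be the divisor of $\fd_0$ on $V$, plus one $K$-point in each component of $V$. Put
\[ B=3\dv_V(e_1\cdots e_{n-1})+B_0/\deg B_0 . \]
Let $h$ be the Green function of $B$ on $V$, extended by zero. Its slope at any leaf is at most $\deg B=3b+1$. By \pr{p:Y}, the hypotheses of \pr{p:interp} hold on $Y$ for each $\psi_i$ with $i<n$. Apply it with $\epsilon=1/3$ and take powers. For arbitrarily large $m$ we get exact $s_i\in R^i_m$, of norm $1$ at the leaves, with $\dv(s_i\circ y)\geq\frac23mB$.

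Put $N=2m$ and $\fd=\fd_0\prod_{i<n}(e_i\circ y)^{N-d}$. For large $m$, the divisor of $s_i\circ y$ strictly exceeds that of $\fd$ on each component of $V$. On $V$ we have
\[ \Delta\log\frac{\|s_i\|}{\|\fd\|}=\dv s_i-\dv\fd+N\sum_{k<n}c_1(L_k)-m\,c_1(L_i)\geq0, \]
and this measure is nonzero on each component. The function $\log(\|s_i\|/\|\fd\|)$ vanishes at the leaves, so it is negative on $V$ by the maximum principle. Put $\|s\|=\max_i\|s_i\|$. We have shown that
\[ \theta=\|s\|/\|\fd\| \]
is bounded away from $1$ on compact subsets of $V$.

\textbf{Step 3: the general term.} For each $a$ choose $r_1,\dots,r_l\in I$ whose initial forms at $a$ generate the ideal of $\inn_aY$. There is $N_0$, independent of $N$, with the following property. For all lattice points $u$ in a suitable lattice translate of $(N-N_0)P_{i,a}$, each $x^ur_k^2$ has a scalar multiple in $R^i_N$ which is peaked at $a$. Let $q_i$ be a $K^\circ$-linear combination of all these peaked elements, for all $a$, with general residues. Define
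\[ f_i=s_i^2+p_ie_i^{N-d}+q_i . \]
The last two terms reduce to zero at the fixed points, so $f_i$ is exact.

Let $U=T_a\setminus\inn_aY$. The polynomial $\inn_af_i$ is a general member of a linear system which contains all the $x^u\inn_ar_k^2$. This system has no base point on $U$, and it defines an immersion on each set $\{\inn_ar_k\neq0\}$. By Bertini's theorem \cite[\S I.6]{Jou}, the common zeros of $\inn_af_1,\dots,\inn_af_{n-1}$ in $U$ form an irreducible curve. Let $Z_a$ be its reduced closure in $T_a$.

To bound its degree, specialize each $\inn_af_i$ to $\inn_ar_1^2$ times a general polynomial supported on the translate of $(N-N_0)P_{i,a}$. Add a general equation with Newton polytope $P_{n,a}$. By Bernstein's theorem, this system has $(N-N_0)^{n-1}E(a)$ simple solutions at which $\inn_ar_1\neq0$. Simple solutions persist for general members of the linear systems. This proves (iii).

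\textbf{Step 4: the iteration.} We look for $y'$ in the form
\[ y'=\big(y_1(1+w_1),\dots,y_{n-1}(1+w_{n-1}),y_n\big), \]
with $w$ analytic on $V$ and $|w|<1$. Expand $f_i(y')$ as a power series in $w$. The coefficients are analytic sections on $V$ of norm at most $1$. The constant term is $s_i(y)^2$. The linear term is $(J+J')w$, where
\[ J=(e_i^{N-d}\,\partial_kp_i)\circ y,\qquad J'=(2s_i\,\partial_ks_i)\circ y . \]
Pointwise on $V$ we have $\det J=\fd$, $\|J^{-1}\|\leq1/\|\fd\|$ and $\|J'\|\leq\theta\|\fd\|$.

Consider the map $w\mapsto w-J^{-1}f(y')$ on analytic functions satisfying $|w|\leq\theta^2\|\fd\|$. Its constant, linear and higher terms are bounded by $\theta^2\|\fd\|$, $\theta|w|$ and $|w|^2/\|\fd\|\leq\theta^2|w|$ respectively. So the value of the map satisfies the same bound as $w$. This value is meromorphic and bounded, hence analytic. The same estimates show that the map contracts pointwise by the factor $\theta$. The iterates of $0$ converge uniformly on compact sets to a solution of $f_1(y')=\dots=f_{n-1}(y')=0$, with
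\[ |w|\leq\theta^2\|\fd\|=\theta\|s\| . \]
It follows that $\trop y'=\trop y$ and that $\|s(y')\|=\|s(y)\|$. Where $\fd\neq0$, the Jacobian matrix at $y'$ differs from $J$ by less than $\|\fd\|$, so it is invertible. This proves (i). It also shows that each component of $V$ maps into a one-dimensional component of the zero scheme. Let $Z$ be the smooth projective model of the union of these components. Then $y'$ lifts to a morphism $V\to Z^\an$.

\textbf{Step 5: the ends.} Let $\nu$ be a leaf over $a$. The function $x_n:Z\to\PP^1$ is finite, and $x_n\circ y'=y_n$. The inverse image under $x_n$ of a thin annulus abutting $y_n(\nu)$ is a disjoint union of annuli abutting points over $y_n(\nu)$. So $y'$ maps a thin annulus at the end $\nu$ into one of these, and $y'(z)$ tends to a point $\eta\in Z^\an$ as $z\to\nu$ in $V$. Let $F$ be the set of these limits.

We have $\trop\eta=a$, and $x_n$ has nonconstant reduction at $\eta$ because $y_n$ does at $\nu$. So $\eta$ reduces to the generic point of a curve in $T_a$ on which all the $\inn_af_i$ vanish. By continuity $\|s(\eta)\|=1$, so some $\inn_as_i$ is nonzero on this curve. On $\inn_aY$ we have $\inn_af_i=\inn_as_i^2$. Hence the curve is not contained in $\inn_aY$, and it must be $Z_a$.

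Since $\|s\|<1$ on $\Omega=y'(V)$, no point of $\Omega$ reduces to the generic point of $Z_a$. This proves (ii). In particular $\Omega$ does not meet $F$, and $y':V\to Z^\an\setminus F$ is proper. It is nonconstant on each component, so it is finite and open. Its image is therefore a union of components.
\end{proof}

\section{Application: the limiting distributions of zeros}\label{s:converse}

\begin{para}
Recall that $\val(K^\times)=\Q$. Call a positive measure on $\bC$ a \emph{limit measure} if it has the same mass as $E$ and is a weak limit of measures $N^{-n}D(f)$, where $f$ runs over systems of Laurent polynomials with $\psi_{f_i}=N\psi_i$ and $N$ may vary. The condition on the mass is automatic when $C$ is bounded.

Raising the $f_i$ to powers does not change the normalized measure. So we may use different multiples of the different $\psi_i$, and we may replace each $\psi_i$ by a multiple. A tropical plane curve is \emph{smooth} if it is dual to a unimodular triangulation of a polygon.
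\end{para}

\begin{thm}\label{t:converse}
Assume either that \eqref{V} holds, or that $n=2$, $H_1$ is smooth and $H_2$ has a vertex. A positive measure $\mu$ on $\bC$ is a limit measure if and only if
\[ \int\varphi_*\,d\mu\leq\int\varphi^*\,dE\qquad\text{for every $C$-convex function }\varphi . \]
\end{thm}

\begin{eg}
Hypothesis \eqref{V} holds whenever $C$ is a common subcomplex of the $H_i$, for instance when the $H_i$ coincide. Every rational polytope $Q=\bigcap_j\{\ell_j\geq0\}$ of dimension $n-1$ in $\R^{n-1}\times\{0\}$ also occurs. Take the $\ell_j$ with integral slopes, and put
\[ \psi_i=\min\big(0,\ v_n,\ \min_j(\lambda_{ij}\ell_j+c_{ij}v_n)\big) \]
with general positive integers $\lambda_{ij},c_{ij}$. Then $Q$ is a cell of each $H_i$. The directions leaving $Q$ at a given face form a family of dimension at most $n-1$, and for such a direction to lie in $H_i$ is a nontrivial condition on the parameters of $\psi_i$. So $Q$ is a component of $\bigcap H_i$. By \pr{e:convex}, its limit measures are exactly the measures dominated by $E$ in the classical convex order.
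\end{eg}

\begin{proof}[Proof of \pr{t:converse}]
The inequalities for $\varphi\geq0$ hold for limit measures, by \pr{t:jensen} and the lower semicontinuity of $\varphi_*$. Adding a constant to $\varphi$ gives the rest.

Conversely, suppose that $\mu$ satisfies the inequalities. Then it has the same mass as $E$. Under either hypothesis $E(a)>0$ for every $a\in A$. (In the plane, $P_{1,a}$ and $P_{2,a}$ have positive dimension and are not parallel segments.) By \pr{p:trees}, $\mu$ is approximated by measures $\mu'=\sum c_j\delta_{\pi(o_j)}$ satisfying \eqref{room}. By \pr{t:jensen}, a normalized measure $D(f)$ has mass at most that of $E$. So it suffices to find, for each $\epsilon>0$, a system whose normalized measure is at least $(1-\epsilon)\mu'$. We may first move $\mu'$ slightly.

\textbf{The case \eqref{V}.} Apply \pr{p:thread} to the trees $G_j$, with $N$ so large that
\[ N^{n-1}\sum_jc_j\,\omega(G_j,o_j)(a)<(N-N_0)^{n-1}E(a)\qquad(a\in A). \]
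Choose $\xi_j\in V(K)$ retracting to $o_j$, such that $y'(\xi_j)$ is a smooth point of the scheme $\{f_1=\dots=f_{n-1}=0\}$. Let $h$ be the trace under $y'$ of the Green function of $N^{n-1}\sum c_j\xi_j$ on $V$, extended by zero outside $\Omega$. It is the Green function on $\Omega$ of $B=N^{n-1}\sum c_j\,y'(\xi_j)$.

The slopes of $h$ along the ends over $a$ add up to the left side of the displayed inequality. By parts (ii) and (iii) of \pr{p:thread}, conditions (a) and (c) of \pr{p:interp} hold for $\psi_n$: take $n_\beta$ slightly larger than the sum of the slopes over $\beta$. Condition (b) follows from parts (i) and (ii), since $C\subset H_n$.

We obtain an exact $f_n\in R^n_m$, nonzero on every component of $Z$, with $\dv f_n\geq(1-\epsilon)mB$. The points $y'(\xi_j)$ are then isolated zeros of the system, and $D(f)\geq(1-\epsilon)mN^{n-1}\mu'$, as required.

\textbf{The smooth plane case.} If $C$ is a point, then $\mu=E$ and there is nothing to prove, so assume that it is not. Choose a homomorphism $\gamma\mapsto\varpi^\gamma$ from $\Q$ to $K^\times$ splitting $\val$. Let $f_1$ be the lift of $\psi_1$ all of whose coefficients are powers of $\varpi$, and let $Z$ be the smooth projective model of $\{f_1=0\}$. Since $H_1$ is smooth, $Z$ is connected and $\trop$ identifies $H_1$ with a skeleton of $Z^\an$ \cite{BPR}. Under this identification $c_1(L_2)$ is the stable intersection of $H_1$ and $H_2$.

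The curve $H_1$ is trivalent, so each map $\pi:G_j\to H_1$ has a well-defined local degree at every point other than a leaf. Push forward the Green function of $c_jo_j$ on $G_j$ with these degrees, and sum over $j$. We get a bounded piecewise linear function $h\geq0$ on $H_1$, supported in $C$, with
\[ \Delta h=E'-\mu',\qquad E'=\sum c_j\,\omega(G_j,o_j). \]

If $\mu'$ has an atom at a vertex, move it a short distance into an adjacent edge of $C$. To do this, add to $h$ the Green function of that edge with pole at the new position. This changes $E'$ by an arbitrarily small amount, so we still have $E'(a)<E(a)$ for all $a\in A$. Subtracting a constant if necessary, we may also assume that $\min h=0$.

Lift each atom $c_j\delta_{x_j}$ of $\mu'$ to a smooth $K$-point $\xi_j$ of $\{f_1=0\}$. Extend $h$ to $Z^\an$ with slope $c_j$ along the path from $x_j$ to $\xi_j$, and put $B=\sum c_j\xi_j$. Then (a) of \pr{p:interp} holds. The set $F$ consists of vertices of $C$. At $a\in F$ the ends run along edges of $C$, and their slopes add up to $E'(a)<E(a)$. The set $\red(V)$ contains no fixed point because $C\subset H_2$. We check the remaining conditions at each $a\in F$.

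Suppose that $a$ is a vertex of $H_2$. Then $\Lambda$ is the closure of $\{\inn_af_1=0\}$. It has degree $E(a)$, and $a$ is the only point of $Z^\an$ reducing to its generic point. So (b) and (c) hold for this $\Lambda$.

Suppose that $a$ is in the interior of an edge $e$ of $H_2$. Then $a$ is a vertex of $H_1$, and exactly one of its three edges runs along $e$. The curve $\Lambda$ is the closure of the orbit of $e$. Its degree is the weight of $e$, which equals $E(a)$ by smoothness. The orbit has a coordinate $\varpi^{-\gamma}x^u$ with $u$ primitive. By our choice of $f_1$, this coordinate reduces to $-1$ over every open edge of $H_1$ running along $e$. The function $h$ vanishes at all vertices of $H_1$ in the interior of $e$, since edges leave $C$ there. So all points of $V$ over the interior of $e$, and all ends at such vertices, give the single point $\beta=-1$. Conditions (b) and (c) hold, with $n_\beta$ slightly less than the weight of $e$.

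Now \pr{p:interp} gives an exact $f_2$ of some degree $m$ with $D(f)\geq(1-\epsilon)m\mu'$.
\end{proof}

\section{Application: a counterexample to the unconditional converse}\label{s:counter}

\begin{para}
In this section we show that \eqref{J} does not always characterize the limit measures, even if all the Newton polytopes have full dimension. In $\R^3$ put
\begin{gather*}
\psi_1=\min(0,\ v_1,\ v_2,\ 10+v_3),\qquad\psi_2=\min(v_1,\ v_1+v_2,\ 1+v_2,\ 10+v_3),\\
\psi_3=\min(v_3,\ -v_3,\ -v_1,\ 10+v_2).
\end{gather*}
Without their last terms, $\psi_1$ and $\psi_2$ define the plane curves of the first example in \cite{Mor}. These meet in $[0,1]\times\{0\}$, with stable multiplicity $1$ at each endpoint. Put $a=(0,0,0)$ and $b_\pm=(1,0,\pm1)$. Then
\[ C=[a,b_+]\cup[a,b_-] \]
is a component of $\bigcap H_i$, near which the last terms play no role. Its stable intersection is $E=2\delta_a+\delta_{b_+}+\delta_{b_-}$.
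\end{para}

\begin{thm}\label{t:counter}
Let $p=(2a+b_+)/3$. The measure $\mu=3\delta_p+\delta_{b_-}$ satisfies \eqref{J} but is not a limit measure.
\end{thm}

\begin{proof}
A $C$-convex function is convex on the open segment $(a,b_+)$. So $3\varphi(p)\leq2\varphi^*(a)+\varphi^*(b_+)$, and \eqref{J} follows.

We claim that for every system with $\psi_{f_i}=N\psi_i$, the measure $D(f)$ gives the same mass to $(a,b_+]$ and to $(a,b_-]$. This proves the theorem. Indeed, if $N^{-3}D(f)$ were close to $\mu$, both masses would exceed $2$, whereas the total mass is $4$.

Let $f^0$ be obtained from $f$ by deleting the monomials involving $x_3$ from $f_1$ and $f_2$, and those involving $x_2$ from $f_3$. Take a common zero $(\xi_1,\xi_2)$ of $f_1^0$ and $f_2^0$, with $\val\xi_1=v$. If $v>0$, the Newton polygon of $f_3^0(\xi_1,x_3)$ shows that it has $N$ roots of valuation $v$ and $N$ roots of valuation $-v$. If $v=0$, all its roots have valuation $0$. So the claim holds for $f^0$.

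The deleted monomials are strictly dominated near $C$. Hence, for some $\epsilon>0$, the systems $f^0+t(f-f^0)$ with $\val t>-\epsilon$ all have the same tropical polynomials near $C$. Their zeros over $C$ form a finite flat cover of this open disc \cite[Theorem~9.8]{Rab}.

On this cover the function $x_1x_3$ has valuation $\geq0$, and its valuation is positive exactly over $(a,b_+]$. The coefficients of its characteristic polynomial are analytic functions bounded by $1$ on an open disc, so their residues do not depend on $t$. Therefore the number of zeros over $(a,b_+]$ does not depend on $t$. The function $x_1/x_3$ gives the same conclusion for $(a,b_-]$. Comparing $t=0$ with $t=1$ proves the claim.
\end{proof}

\begin{rem}
Adding the tropical polynomials $\min(0,v_k)$ for $3<k\leq n$ gives a counterexample in every dimension $n\geq3$, since the additional equations involve only the additional variables. The source of the obstruction is that near $C$ two of the equations depend on only two variables and meet non-properly. It would be interesting to know whether the converse holds whenever there is no such square subsystem. That would include all pairs of plane curves.
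\end{rem}

\begin{thebibliography}{ABG}

\bibitem[ABG]{ABG} M. Akian, R. Bapat and S. Gaubert, \emph{Non-archimedean valuations of eigenvalues of matrix polynomials}, arXiv:1601.00438.

\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BL]{BL} E. Brugall\'e and L. L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, J. Singul. \textbf{4} (2012), 74--103.

\bibitem[CM]{CM} H. Chen and A. Moriwaki, \emph{Extension property of semipositive invertible sheaves over a non-archimedean field}, arXiv:1510.06921.

\bibitem[Fan]{Fan} Y. Fang, \emph{Metrized ample line bundles in non-Archimedean geometry II}, arXiv:2511.21835.

\bibitem[Gub]{Gub} W. Gubler, \emph{A guide to tropicalizations}, arXiv:1108.6126.

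\bibitem[He]{He} X. He, \emph{A generalization of lifting non-proper tropical intersections}, arXiv:1606.04455.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[Kal]{Kal} N. Kalinin, \emph{A guide to tropical modifications}, arXiv:1509.03443.

\bibitem[LS]{LS} Y. Len and M. Satriano, \emph{Lifting tropical self intersections}, J. Combin. Theory Ser. A \textbf{170} (2020), 105138.

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.

\bibitem[Mor]{Mor} R. Morrison, \emph{Tropical images of intersection points}, arXiv:1403.0548.

\bibitem[OP]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\bibitem[OR]{OR} B. Osserman and J. Rabinoff, \emph{Lifting non-proper tropical intersections}, arXiv:1109.5733.

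\bibitem[Rab]{Rab} J. Rabinoff, \emph{Tropical analytic geometry, Newton polygons, and tropical intersections}, Adv. Math. \textbf{229} (2012), 3192--3255; arXiv:1007.2665.

\bibitem[Suk]{Suk} M. Sukenaga, \emph{Tropical lifting problem for the intersection of plane curves}, arXiv:2210.09696.

\bibitem[Thu]{Thu} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes~1, 2005.

\bibitem[Zha]{Zha} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
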